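# Radius of convergence of perturbation series for rational anharmonicities of intermediate strength

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how far the Rayleigh–Schrödinger series of a rational anharmonic oscillator converges. For the potential $r^2+\beta/(1+Br^2)$, the series of the level $E_n$ about any coupling $\beta\ge0$ has a radius asymptotic to $[(\beta-E_n)^2+(2\ell+3)^2B\beta]^{1/2}$, uniformly as $n+\beta\to\infty$. The same law holds within a constant factor for Padé potentials of Stieltjes type and of any degree. It follows that, outside a bounded set of pairs $(n,\beta)$, every level at every coupling is the sum of one geometrically convergent series which starts at an exactly solvable state.

PACS 03.65.Ge, 02.30.Hq, 02.30.Mv

## 1 Introduction

Oscillators with potentials $r^2+\text{polynomial}(r^2)/\text{polynomial}(r^2)$ have elementary bound states at certain exceptional couplings [1, 2]. Znojil [3] used these states as zero-order approximations and computed the corrections with a triangular propagator. He proposed that such expansions fill the gap between weak and strong coupling. His evidence was numerical and of low order.

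The proposal can be right only if the discs of convergence are large enough to span the distances between solvable couplings. The standard estimate [4] does not show this. It guarantees a radius proportional to the level spacing, while the solvable couplings move apart as $\beta$ grows.

The growth of convergence radii is known for few models. For the Mathieu equation the order $n^2$ is due to Meixner and Schäfke (upper bound [5]) and Volkmer (lower bound [6]). Upper bounds for related tridiagonal matrices appear in [7]. For a harmonic oscillator with a Gaussian perturbation, the two lowest radii were computed numerically in [8]. All these results concern expansions about zero coupling. We know of no corresponding result for rational oscillators, nor of one that is uniform in the point of expansion.

We consider

$$H=-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}+r^2+\beta W(r^2),\qquad W(z)=\sum_{j=1}^t\frac{w_j}{z+s_j},\tag{1}$$

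with $w_j>0$, $0<s_1<\dots<s_t$ and $W(0)=1$. The values $\ell=-1,0$ describe the even and odd states on the line. Let $E_n(\beta)$, $n=0,1,\dots$, be the levels at fixed $\ell$, and let $R_n(\beta)$ be the radius of convergence of the Taylor series of $E_n$ at $\beta$. We show that $R_n(\beta)$ is governed by

$$D_n(\beta)=\sqrt{(\beta-E_n(\beta))^2+\gamma^2\beta},\qquad \gamma=(2\ell+3)\sqrt\kappa,\qquad\kappa=-W'(0).\tag{2}$$

At a solvable coupling $E_n$ is known, so (2) is a closed formula.

Several of our tools are classical. The labelling of complex eigenvalues by nodes is due to Loeffel, Martin, Simon and Wightman [9] and was developed for cubic oscillators in [10]. Level crossings near the top of a barrier are familiar since Bender and Wu [11]; see also [10]. The number $\beta-i\gamma\sqrt\beta$ behind (2) is the leading approximation to the lowest barrier-top resonance [12]. We also use Hille's Green transform and the setting of Klein's oscillation theorem [13].

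Section 2 shows that a solvable coupling lies within $O(\sqrt\beta)$ of any large $\beta$. Section 3 constructs discs of analyticity by counting nodes. Section 4 contains the two main theorems, and Section 5 is a summary. The central asymptotic estimate is proved in the Appendix.

## 2 Solvable oscillators near a prescribed coupling

### 2.1 The model with $t=1$

Here $W(z)=1/(1+Bz)$ and $\kappa=B$. This is the potential of the three-term recurrences and of Tables 1 and 2 in [3]. Its terminating states have $E=4q+2\ell+7$, $q=0,1,\dots$. For example, $\psi=(1+r^2)e^{-r^2/2}$ belongs to $B=1$, $\ell=-1$, $\beta=6$ and $E=5$. For larger $t$, termination imposes $t$ conditions, so all $t$ residues must be allowed to vary.

### 2.2 Arbitrary $t$

For $g\in\mathbb C^t$ put

$$U_g(z)=\sum_j\frac{g_j}{z+s_j},\qquad G=\sum_jg_j,\qquad V=z+U_g,\qquad \nu=\ell+\tfrac12,\qquad\sigma=\tfrac12(\nu+1).$$

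Model (1) corresponds to $g=\beta w$. For real $g$ we denote the levels by $E_n(g)$. Positive constants $c,C$ may depend on $W$ and $\ell$.

The substitution $\psi=r^{\ell+1}u(z)$, $z=r^2$, gives

$$zu''+(\nu+1)u'=\tfrac14(V-E)u.\tag{3}$$

Let $u$ be the solution holomorphic at $0$ with $u(0)=1$, and put $k=E/4-\sigma$. By the theory of irregular singular points [14, Ch. 7], there are solutions

$$\chi_-\sim e^{-z/2}z^k\quad(|\arg z|\le\pi),\qquad \chi_+\sim e^{z/2}z^{-k-\nu-1}\quad(\arg z=\pi/2).\tag{4}$$

They are holomorphic in $(g,E)$. The asymptotics may be differentiated and are locally uniform in $(g,E)$.

The eigenpairs $(g,E)$ are the zeros of the Wronskian $F(g,E)$ of $u$ and $\chi_-$, which is an entire function. For real $g$ its zeros in $E$ are real and simple. By the identity theorem, a convergent perturbation series is an eigenvalue throughout its disc. Every eigenpair satisfies

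$$|\operatorname{Im}E|\le\sup_{z>0}|\operatorname{Im}U_g(z)|.\tag{5}$$

If all $g_j\ge0$, then $G/(z+s_t)\le U_g\le G/z$ for $z>0$. The min–max principle therefore gives

$$\max\{4n,\ 2\sqrt G-s_t\}\le E_n(g)\le 4n+2+2\sqrt{\nu^2+G}.\tag{6}$$

We call $g$ *solvable for the level $n$* if that level has

$$u=e^{-z/2}\prod_j(z+s_j)\times(\text{polynomial of degree }q),\qquad E=4(q+t)+2\ell+3.\tag{7}$$

These are the zero-order states of [3].

### 2.3 Spacing of the solvable couplings

**Lemma 1.** *If $\beta$ is large and $n\le2\beta$, some real $g^0$ with $|g^0-\beta w|\le C\sqrt\beta$ is solvable for the level $n$.*

*Proof.* Let $g$ range over the real ball $|g-\beta w|\le L\sqrt\beta$, with $L$ to be chosen. The constants below do not depend on $L$ once $\beta$ is large. With $x=-z$ and $E=E_n(g)$, equation (3) reads

$$(Pu_x)_x+Qu=0,\qquad P=x^{\nu+1},\qquad Q=\tfrac14x^\nu\,(V(-x)-E).$$

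Put $s_0=0$. We have $W(-x)\to+\infty$ as $x\uparrow s_j$, and $E\le C\beta$ by (6). Hence there are fixed closed intervals $J_j\subset(s_{j-1},s_j)$ on which $c\beta\le Q\le C\beta$ and $|Q_x|\le C\beta$. Fix $x_j\in J_j$.

On $(s_{j-1},s_j)$ let $u_j^-$ and $u_j^+$ be the solutions holomorphic at the left and right endpoint, respectively. At a pole we take the Frobenius solution with exponent 1, and at $0$ we take $u$. Define angles, continuous in $g$, by

$$\sqrt\beta\,u_j^\pm=A_j^\pm\sin\vartheta_j^\pm,\qquad P\,\partial_xu_j^\pm=A_j^\pm\cos\vartheta_j^\pm\qquad\text{at }x=x_j,$$

with $A_j^\pm>0$, and put $\Theta_j=\vartheta_j^--\vartheta_j^+$. Let $v=u_j^-/A_j^-$ to the left of $x_j$ and $v=u_j^+/A_j^+$ to the right. The Lagrange identity gives the derivative along a unit vector $d$:

$$\partial_d\Theta_j=\frac{\sqrt\beta}{4}\int_{s_{j-1}}^{s_j}x^\nu\,[U_d(-x)-\partial_dE]\,v^2\,dx.\tag{8}$$

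The rational function $U_d-\partial_dE$ has at most $t$ zeros. One of them is positive, because $\partial_dE=\langle U_d\rangle$ is a mean value. So for some $j$ the bracket in (8) has constant sign. These rational functions lie in a compact family which excludes zero. The bracket therefore has modulus at least $c$ on a subinterval of $J_j$ of length at least $c$, lying on one side of $x_j$.

The function $\mathcal S=(Pv_x)^2+PQv^2$ obeys $\mathcal S_x=(PQ)_xv^2$, so $|\mathcal S_x|\le C\mathcal S$ and $c\le\mathcal S\le C$ on $J_j$. Moreover $(vPv_x)_x=\mathcal S/P-2Qv^2$ and $vPv_x=O(\beta^{-1/2})$. Integrating over the subinterval gives $\int v^2dx\ge c/\beta$. Thus $|\partial_d\Theta_j|\ge c\beta^{-1/2}$, and the inverse Jacobian of $\Theta$ has norm at most $C\sqrt\beta$.

The segment from $\Theta(\beta w)$ to the nearest point of $\pi\mathbb Z^t$ consequently lifts to a path of length at most $C\sqrt\beta$. For large $L$ this path stays in the ball. At its endpoint $g^0$, each $u_j^-$ is proportional to $u_j^+$. Hence $u$ continues holomorphically through all the poles and vanishes at them, so it is entire. It is also a multiple of $\chi_-$. By (4) and Liouville's theorem, $e^{z/2}u$ is a polynomial of degree $k$, which is (7). ∎

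## 3 Perturbations and complex nodes

For an eigenpair, let $\mathcal N$ be the number of zeros of $u$ in $\operatorname{Re}z>0$. By (4), no zeros can arrive from infinity. So $\mathcal N$ is locally constant on the set of eigenpairs for which $u$ has no zero on the imaginary axis.

### 3.1 Real couplings

**Lemma 2.** *If all $g_j\ge0$ and $E=E_n(g)$, all zeros of $u$ in $\operatorname{Re}z\ge0$ are real. In particular $\mathcal N=n$.*

*Proof.* If $\nu>1$, replace $u$ by $z^{(\nu-1)/2}u$. It solves (3) with $\nu$ replaced by $1$ and with an extra term $g_0/(z+s_0)$ in $V$, where $g_0=\nu^2-1$ and $s_0=0$. We may thus assume $|\nu|\le1$. We still have $E>\inf_{z>0}V$, since $g_0\le\ell(\ell+1)$.

Put $\Sigma(z)=\sum g_j|z+s_j|^{-2}$. Suppose that $u(z_0)=0$ with $\operatorname{Re}z_0\ge0$ and $\operatorname{Im}z_0>0$.

First let $\Sigma(z_0)\ge1$. On the segment $z=\tau z_0$, $0<\tau\le1$, we have $\operatorname{Im}V=(1-\Sigma)\operatorname{Im}z\le0$. Integration by parts gives

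$$\frac1{z_0}\int_0^1\tau^{\nu+1}|u_\tau|^2d\tau+\frac14\int_0^1\tau^\nu(V-E)|u|^2d\tau=0.$$

This is impossible, because the left side has negative imaginary part.

Next let $\Sigma(z_0)<1$. Then $\Sigma<1$ on the horizontal ray $z=x+iy$ from $z_0$ to $+\infty$. The function $\phi=z^\sigma u$ solves

$$4\phi''=\mathcal Q\phi,\qquad \mathcal Q=\frac{\nu^2-1}{z^2}+\frac{V-E}z.$$

The first term of $\mathcal Q$ has nonnegative imaginary part. For the second,

$$\operatorname{Im}\frac{V-E}{z}=\frac y{|z|^2}\Big(E-\sum_j g_j\frac{2x+s_j}{|z+s_j|^2}\Big).$$

For every $\xi>0$ we have $(2x+s_j-\xi)(\xi+s_j)\le(x+s_j)^2\le|z+s_j|^2$. The last sum is therefore at most $\sum g_j/(\xi+s_j)+\xi\Sigma\le V(\xi)$. Choosing $\xi$ with $V(\xi)<E$ gives $\operatorname{Im}\mathcal Q>0$. This contradicts $\int(4|\phi'|^2+\mathcal Q|\phi|^2)dx=0$ along the ray.

Finally, Sturm's theorem gives $n$ positive zeros. ∎

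### 3.2 Complex couplings

For $y>0$ write $1/W(iy)=X_1+iX_2$. The number $W(iy)$ is a convex combination of the points $s_j/(s_j+iy)$, which lie on the lower half of the circle with diameter $[0,1]$. Hence $X_1\ge1$ and $X_2>0$. Define

$$K=\sup_{y>0}\frac{X_1-1}{X_2}.$$

The quotient tends to zero at both ends, so $K$ is finite. For $t=1$ we have $K=0$.

Consider a sequence of eigenpairs $(g,E)$ and scales $\Lambda\to\infty$ such that

$$g/\Lambda\to\hat\beta w,\qquad E/\Lambda\to\hat E\ge0.$$

Put $\beta=U_g(0)$ and $\Delta=\beta-E$. We call the sequence *admissible* in three cases.

* **(a)** $\hat E>0$, and either $|\hat\beta|<\hat E$ or $\operatorname{Re}\hat\beta-\hat E>K|\operatorname{Im}\hat\beta|$.
* **(b)** $\hat\beta=\hat E>0$, and one of the following holds:
  * (b1) $|\Delta|/\sqrt\Lambda\to\infty$ and $|\operatorname{Re}\Delta|\ge c|\Delta|$;
  * (b2) $\Delta/\sqrt\beta$ converges to a point outside the two rays $\pm i[\gamma,\infty)$.
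* **(c)** $\hat E=0$, $\operatorname{Re}\hat\beta>0$, and $|E-2\sqrt G-\xi|\le\eta\sqrt\Lambda$ for some real numbers $\xi\ge0$. Here $\eta>0$ is a small constant, which can be chosen uniformly for $\hat\beta$ in a compact subset of the right half-plane.

**Lemma 3.** *Eventually along an admissible sequence, $u$ has no zero on the imaginary axis. Moreover,*

$$E=4\mathcal N+\sqrt\Lambda\,\big(\Phi(\hat\beta,\hat E)+o(1)\big)\quad\text{in cases (a), (b)},\tag{9}$$

$$E=4\mathcal N+2\sqrt G+o(\sqrt\Lambda)\quad\text{in case (c)},\tag{10}$$

*where the finite number $\Phi$ depends only on the two limits.*

The proof is in the Appendix.

### 3.3 Discs of analyticity

Take a sequence of levels $n$, couplings $g^0$ with nonnegative components, and real directions $d$. Put

$$\beta_0=U_{g^0}(0),\qquad b=U_d(0),\qquad E^{(0)}=E_n(g^0),\qquad \Lambda=n+\beta_0,$$

$$\Delta_0=\beta_0-E^{(0)},\qquad D=\sqrt{\Delta_0^2+\gamma^2\beta_0}.$$

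By (6), $c\sqrt\Lambda\le D\le C\Lambda$ for large $\Lambda$.

**Proposition 4.** *Suppose that $\Lambda\to\infty$, $g^0=\beta_0w+o(\Lambda)$, $d=bw+o(\Lambda)$ and $|b|\le\theta D$, with a fixed $\theta<(1+K^2)^{-1/2}$. Then eventually $E_n(g^0+\lambda d)$ is holomorphic in $|\lambda|<1$, and it equals $E^{(0)}+o(D)$ uniformly there. If $\beta_0/4n$ has no limit point in $(1,\infty)$, any fixed $\theta<1$ is allowed.*

*Proof.* Passing to subsequences, we may assume that $n/\Lambda\to\hat n$ and $\beta_0/\Lambda\to\hat\beta_0$, and that $D/\sqrt\Lambda$ has a finite or infinite limit. We enclose the level in a closed tube over the disc $|\lambda|\le1$.

*The tube for $\hat n=0$.* Take $|E-4n-2\sqrt G|\le\eta\sqrt\Lambda$, with $G$ evaluated at $g^0+\lambda d$. Here $D\sim\beta_0\sim\Lambda$. So every sequence of eigenpairs in the tubes has a subsequence of type (c) with $|\hat\beta-1|\le\theta$.

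By (6), the pairs $(g^0,E^{(0)})$ are also of type (c). By Lemma 2 and (10), they eventually lie in the tube. Again by (10), the eigenpairs in the tube with $\mathcal N=n$ are at distance $o(\sqrt\Lambda)$ from its centre.

*The tube for $\hat n>0$.* Take $|E-E^{(0)}|\le\rho$, where $\rho=\eta\Lambda^{1/4}D^{1/2}$. Then $\rho=o(\Lambda)$ and $\hat E=4\hat n$. For small $\eta$ we have $|\Delta-\Delta_0|\le\theta'D$ in the tube, where $\theta'>\theta$ satisfies the same restriction as $\theta$.

Every sequence of eigenpairs in the tubes has an admissible subsequence:

* If $\hat\beta_0\ne\hat E$, then $|\hat\beta-\hat\beta_0|\le\theta|\hat\beta_0-\hat E|$, which implies (a). The bound involving $K$ is needed only when $\hat\beta_0>\hat E$.
* If $\hat\beta_0=\hat E$ and $D/\sqrt\Lambda\to\infty$, then $D\sim|\Delta_0|$ and (b1) holds.
* If $D=O(\sqrt\Lambda)$, then (b2) holds, because $D$ is exactly the distance from $\Delta_0$ to the rays $\pm i[\gamma\sqrt{\beta_0},\infty)$.

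For eigenpairs with $\mathcal N=n$, formula (9) gives $E-E^{(0)}=O(\sqrt\Lambda)$. In the third case $\hat\beta=\hat\beta_0$, and this improves to $o(\sqrt\Lambda)$. In all three cases $E-E^{(0)}=o(\rho)$.

*Conclusion.* The above holds for arbitrary choices of eigenpairs, hence uniformly. So eventually $\mathcal N$ is locally constant on the set of eigenpairs in the tube, and those with $\mathcal N=n$ avoid its lateral boundary.

Count these eigenpairs over a given $\lambda$, with their multiplicities as zeros of $F$. By Rouché's theorem the count does not depend on $\lambda$. At $\lambda=0$ it equals one, by Lemma 2. A unique simple zero depends holomorphically on $\lambda$. The estimate $o(D)$ follows from the distances found above. ∎

Take $d=cDw$ and apply Cauchy's estimate. We obtain a fact used twice below:

$$\langle W\rangle\to0\ \text{ in the level }n\text{ at }g^0,\quad\text{if }\Lambda\to\infty\text{ and }g^0=\beta_0w+o(\Lambda).\tag{11}$$

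## 4 Convergence at intermediate couplings

### 4.1 The radius of convergence

**Theorem 1.** *As $n+\beta\to\infty$ with $\beta\ge0$,*

$$\frac{1-o(1)}{\sqrt{1+K^2}}\le\frac{R_n(\beta)}{D_n(\beta)}\le1+o(1).\tag{12}$$

*For $t=1$ the quotient tends to 1. For any $t$ it tends to 1 along sequences with $\limsup\beta/4n\le1$ or $\beta/n\to\infty$.*

*Proof.* All the lower bounds follow from Proposition 4 with $g^0=\beta w$ and $d=\theta D_n(\beta)w$. For the upper bound, suppose that $R_n(\beta_0)\ge(1+2\epsilon)D_n(\beta_0)$ along a sequence, with $\epsilon>0$. We may assume that $n$ is constant or tends to infinity.

*Constant $n$.* Here $D_n(\beta_0)\sim\beta_0$. The functions $E_n(\beta_0\zeta)/\beta_0$ are holomorphic in $|\zeta-1|<1+\epsilon$. Their imaginary parts are bounded, by (5), and they tend to zero for $\zeta>0$, by (6). By Vitali's theorem they tend to zero in the whole disc. But for $\zeta<0$ they tend to $\zeta$, as the min–max principle shows with trial functions concentrated near $r=0$. This is a contradiction.

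*The case $n\to\infty$.* By (11), $\beta-E_n(\beta)$ has derivative $1-o(1)$, uniformly in $\beta\ge0$. It therefore has one zero $\beta_*\sim4n$, and

$$D_n(\beta_0)\sim|\beta_0-\beta_\sharp|,\qquad\beta_\sharp=\beta_*+i\gamma\sqrt{\beta_*}.\tag{13}$$

Write $\beta=\beta_*+\delta\sqrt{\beta_*}$. By assumption, $E_n$ is holomorphic for $\delta$ in the $\epsilon\gamma$-neighbourhood of the segment $[0,i\gamma]$. There the functions $(E_n-\beta_*)/\sqrt{\beta_*}$ have bounded imaginary parts, by (5), and they tend to zero for real $\delta$, by (11). Hence they tend to zero locally uniformly. In other words, $\Delta/\sqrt{\beta_*}\to\delta$.

Restrict $\delta$ to a small disc about $i\gamma$ and put $z=ix/\sqrt{\kappa\beta_*}$ with $x>0$. As in Appendix B, equation (3) tends to

$$xu_{xx}+(\nu+1)u_x=\tfrac14(x+i\delta/\sqrt\kappa)\,u,$$

and its regular solution tends to

$$e^{-x/2}\,{}_1F_1(a;\nu+1;x),\qquad a=\sigma+\frac{i\delta}{4\sqrt\kappa}.$$

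This limit decays as $x\to\infty$ exactly when $a\in\{0,-1,\dots\}$. The value $a=0$ corresponds to $\delta=i\gamma$.

We now use the inward invariance statement of Appendix B, whose proof does not require $\delta$ to avoid the rays in (b2). With $\omega$ as defined there, (4) shows that $h_+=z\chi_+'/\chi_++\sigma$ satisfies $h_++\omega\to0$ as $z\to i\infty$. Hence $|h_++\omega|\le C_1$ for all $x\ge x_0$, where $x_0$ and $C_1$ are fixed.

Normalize $\chi_+$ to 1 at $x_0$. By Montel's theorem, a subsequence converges, holomorphically in $\delta$, to a solution of the limiting equation. Since $\omega$ tends to $x/2+O(1)$, this is the decaying solution.

The Wronskian of $u$ and $\chi_+$ at $x_0$ thus converges to a holomorphic function of $\delta$ with an isolated zero at $i\gamma$. By Hurwitz's theorem, for large $n$ there is a $\delta$ at which $u$ is proportional to $\chi_+$. But $u$ is an eigenfunction, so it is proportional to $\chi_-$. This contradicts (4). ∎

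### 4.2 Every large coupling is reached from a solvable one

**Theorem 2.** *There are constants $\Lambda_0$, $C$ and $\theta<1$, depending only on $W$ and $\ell$, with the following property. Let $\beta\ge0$ and $n+\beta\ge\Lambda_0$.*

*If $\beta\le n$, the series starting at the harmonic oscillator converges to $E_n(\beta)$, and its radius is at least $3\beta$.*

*If $\beta\ge n$, there is a coupling $g^0$, solvable for the level $n$, with $|g^0-\beta w|\le C\sqrt\beta$. The coefficients $E^{(m)}$ of the series of $E_n(g^0+\lambda(\beta w-g^0))$ satisfy*

$$\Big|E_n(\beta)-\sum_{m=0}^NE^{(m)}\Big|\le C\sqrt\beta\,\tau^N\quad(N\ge0),\qquad\tau=\min\Big\{\theta,\ \frac{C\sqrt\beta}{D_n(\beta)}\Big\}.\tag{14}$$

*Proof.* The first claim follows from $R_n(0)\sim4n$.

For the second, let $\Delta_1=\beta-E_n(\beta)$. Apply Lemma 1 at $\beta\pm L\sqrt\beta$, with the sign of $\Delta_1$ (either sign if $\Delta_1=0$). For a large fixed $L$, the difference $\beta_0-\beta$ has the same sign. Thus we start on the same side of the barrier top as the target, and farther from it.

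Put $d=\beta w-g^0$, so that $|d|\le C\sqrt\beta$ and $b=\beta-\beta_0$. For $z>0$ we have $|U_d|\le C|d|W$. By (11), the level changes by $o(\sqrt\beta)$ between $g^0$ and $\beta w$. Consequently $|\Delta_0|=|\Delta_1|+|b|+o(\sqrt\beta)$, and

$$D\ge(1-o(1))\max\Big\{D_n(\beta),\ \sqrt{b^2+\gamma^2\beta}\Big\}.\tag{15}$$

Let $R$ be the radius of convergence in $\lambda$. We claim that $R\ge cD/\sqrt\beta$. Otherwise $2Rd=o(D)$ along some sequence. Proposition 4, applied to the direction $2Rd$, would then give a radius of at least $2R$.

Next, (15) and $|b|\le C\sqrt\beta$ give $|b|/D\le\theta_0$ with a fixed $\theta_0<1$. Fix $\theta\in(\theta_0,1)$, and suppose that $R<1/\theta$ along a sequence. Then $D=O(\sqrt\beta)$ by the claim, so $\beta_0/4n\to1$. The last clause of Proposition 4 applies to the direction $d/\theta$ and gives $R\ge1/\theta$, a contradiction.

We have shown that $R\ge1/\tau$. By (5), $|\operatorname{Im}E|\le C\sqrt\beta\,|\lambda|$. As in [5, 7], estimating the Taylor coefficients by the imaginary part gives $|E^{(m)}|\le C\sqrt\beta\,\tau^{m-1}$ for $m\ge1$. Summation proves (14). ∎

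For a fixed level and large $\beta$, the radius is asymptotic to $\beta$. Each further order then reduces the error bound by a factor $O(\beta^{-1/2})$.

### 4.3 The cut-off

The coefficients in (14) can be computed from banded matrices. Write $U_g=\mathcal A/\mathcal B$ with $\mathcal B=\prod(z+s_j)$. In the first $M+1$ oscillator states, let $H_0$ be the diagonal harmonic Hamiltonian and $J$ the tridiagonal matrix of $r^2$. Consider

$$[(H_0-E)\mathcal B(J)+\mathcal A(J)]\,\vec h=0.$$

For $t=1$ this is the truncated system of [3]. For $t>1$ it differs from that system only in the lower right corner.

It is equivalent to the eigenvalue problem for $H_0+U_g(J)$. Finite combinations of oscillator states form a core for $r^2$, so the uniformly bounded operators $U_g(J)$ converge strongly to $U_g(r^2)$. The harmonic resolvent is compact. The perturbed resolvents therefore converge in norm, uniformly for small $\lambda$. Hence each coefficient of the truncated problem tends to $E^{(m)}$ as $M\to\infty$.

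## 5 Summary

For the potentials (1), the expansions proposed in [3] do connect weak and strong coupling. The recipe is as follows.

* For $\beta\le n$, expand about the harmonic oscillator. The radius is $4n(1+o(1))$, whereas the basic estimate of [4] gives 2.
* For $\beta\ge n$, choose a solvable coupling at distance $O(\sqrt\beta)$, displaced away from the barrier top $\beta=E_n(\beta)$.
* Sum the series. Its error obeys (14), with a ratio below 1 uniformly in the level and the coupling.

The results have three limitations. They are asymptotic, and we have not computed $\Lambda_0$, so a bounded set of pairs $(n,\beta)$ is left out. For $t\ge2$ and $\beta/4n$ tending to a limit in $(1,\infty)$, the radius is determined only within the factor $\sqrt{1+K^2}$. Finally, we assume simple poles at negative $r^2$ with positive residues, which excludes the examples of [3] with complex poles in $r^2$.

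## Appendix. Proof of Lemma 3

It suffices to argue along subsequences. Constants may depend on the sequence, and all statements hold for its late terms. We put $z=iy$, denote $z\,d/dz$ by a dot, and define

$$f=z(V-E),\qquad\omega=\tfrac12\sqrt f,\qquad S=|\Delta|+\sqrt\Lambda,$$

with the principal square root. The natural size of $f$ is measured by

$$m(y)=\begin{cases}|\Delta||y|+\Lambda y^2,&|y|\le1,\\ \Lambda+|E||y|,&|y|>1.\end{cases}$$

### A. Distance from the negative axis

We show that, for some $T_0$,

$$\operatorname{dist}\big(f(iy),(-\infty,0]\big)\ge c\,m(y)\qquad\text{for }|y|\ge T_0/S.\tag{16}$$

*Small $y$.* We have

$$f=iy\Delta+\Lambda y^2\big(\kappa\hat\beta+o(1)+O(|y|)\big).$$

In cases (a) and (c), $|\operatorname{Re}\Delta|\ge c\Lambda$, and the first term gives (16) for $|y|\le y_0$, with $y_0$ small. In case (b) the second term is nearly positive. Under (b1), the argument of the first term stays away from $\pm\pi$. Under (b2), the second term dominates for $|y|\ge T_0/S$. Either fact gives (16).

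*The range $y_0\le|y|\le Y$, for any fixed $Y$.* Here $f/\Lambda\to iy(\hat\beta W(iy)-\hat E)$ uniformly. For $y>0$ the limit lies in $(-\infty,0]$ only if

$$\hat\beta=(\hat E+i\tau)(X_1+iX_2)\qquad\text{for some }\tau\ge0.$$

If $\hat E>0$, this implies $|\hat\beta|\ge\hat E$, $\operatorname{Im}\hat\beta>0$ and $\operatorname{Re}\hat\beta-\hat E\le K\operatorname{Im}\hat\beta$. If $\hat E=0$, it implies $\operatorname{Re}\hat\beta\le0$. Admissibility excludes both possibilities. Negative $y$ are treated by conjugation.

*Large $y$.* In cases (a) and (b), use $\operatorname{Im}f=-y\operatorname{Re}E+O(\Lambda)$.

In case (c), $f=f_1+O(\Lambda/|y|)$ with $f_1=z^2-Ez+G$. Write $\sqrt G=\mu_1+i\mu_2$, and note that $\operatorname{Re}G\ge c\Lambda$ and $|E|\ge c\sqrt\Lambda$. First let $E=2\sqrt G+\xi$. Then

$$\operatorname{Re}f_1=\mu_1^2-(\mu_2-y)^2,\qquad\operatorname{Im}f_1=2\mu_1(\mu_2-y)-\xi y.$$

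If $\operatorname{Re}f_1\ge\frac12\operatorname{Re}G$, then $|y|\le C\sqrt\Lambda$ and $|f_1|\ge\max\{c\Lambda,\ \xi|y|-C\Lambda\}$.

Otherwise $y(y-2\mu_2)>\frac12\operatorname{Re}G$. Then $|y|\ge c\sqrt\Lambda$, and $y-\mu_2$ has the sign of $y$ and modulus at least $|y|/2$. So $|\operatorname{Im}f_1|\ge(\mu_1+\xi)|y|$.

In both cases,

$$\operatorname{dist}\big(f_1(iy),(-\infty,0]\big)\ge c(\Lambda+|E||y|)\qquad\text{for all real }y.\tag{17}$$

For small $\eta$, this survives a change of $E$ by $\eta\sqrt\Lambda$. The proof of (16) is complete.

Both zeros of $f_1$ lie in the right half-plane. Indeed, we may deform $E$ to $2\sqrt G+\xi$ and then $\mu_2$ to zero. By (17) no zero crosses the imaginary axis, and at the end $E$ and $G$ are positive.

### B. The Riccati equation

Directly from the definitions,

$$|f|\le C(m+y^2),\qquad|2f-\dot f|=|z(U_g-E)-z^2U_g'|\le Cm.$$

By (16), $\operatorname{Re}\omega\ge cm/|\omega|$. Also $\omega-\dot\omega=(2f-\dot f)/(8\omega)$. Hence, for any fixed $T\ge T_0$,

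$$|\omega-\dot\omega|\le C\operatorname{Re}\omega,\qquad\operatorname{Re}\omega\ge c\sqrt T\qquad(|y|\ge T/S),\tag{18}$$

with constants independent of $T$. For $|y|>1$ we have, more strongly, $\operatorname{Re}\omega\ge c\min\{\sqrt\Lambda,|E|\}$.

For any solution $\chi$ of (3), the function $h=z\chi'/\chi+\sigma$ satisfies $\dot h=h-h^2+(f+\nu^2-1)/4$. The differences $\varepsilon=h\mp\omega$ therefore obey

$$\dot\varepsilon=\pm(\omega-\dot\omega)+\tfrac14(\nu^2-1)+(1\mp2\omega)\varepsilon-\varepsilon^2.$$

Choose $C_1$ large and then $T$ large. By (18), the term $\mp2\omega\varepsilon$ determines the sign of the derivative of $|\varepsilon|$ on the circle $|\varepsilon|=C_1$. We obtain the following statement.

**Invariance.** *On $|y|\ge T/S$, the inequality $|h-\omega|\le C_1$ is preserved as $|y|$ increases. The inequality $|h+\omega|\le C_1$ is preserved as $|y|$ decreases.*

It remains to start the first inequality for $\chi=u$. Put $z=\zeta/S$, and assume that $\Delta/S\to\delta$ and $\kappa\beta/S^2\to\alpha$. Then $u$ converges locally uniformly in $\zeta$ to the regular solution of

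$$\zeta u''+(\nu+1)u'=\tfrac14(\delta-\alpha\zeta)u.$$

Except in case (b2), we have $\alpha=0$ and $\operatorname{Re}\delta\neq0$. The limit is proportional to $(\delta\zeta)^{-\nu/2}I_\nu(\sqrt{\delta\zeta})$. Its zeros have $\delta\zeta<0$, so none is imaginary. Along the imaginary axis, $h=\frac12\sqrt{\delta\zeta}+O(1)$.

In case (b2), $\alpha>0$. On $\zeta=\pm ix/\sqrt\alpha$, $x>0$, the limit is

$$e^{-x/2}\varphi(x),\qquad\varphi={}_1F_1(a;\nu+1;x),\qquad a=\sigma\pm\frac{i\delta}{4\sqrt\alpha}.$$

The exclusion of the rays says precisely that $a\notin(-\infty,0]$. Since $(x^{\nu+1}e^{-x}\varphi')'=ax^\nu e^{-x}\varphi$, a positive zero of $\varphi$ would force $a<0$. So there is none. The asymptotics $\varphi\sim\text{const}\cdot e^xx^{a-\nu-1}$ give $h=x/2+O(1)$, and the limit of $\omega$ is also $x/2+O(1)$.

In all cases the limiting solution has no imaginary zero, and its $h-\omega$ stays bounded as $|\zeta|\to\infty$. Take $C_1$ larger than that bound, and then choose $T$. It follows that $u\ne0$ for $|y|\le T/S$, and that $|h-\omega|\le C_1$ for all $|y|\ge T/S$. In particular, $u$ has no zero on the imaginary axis.

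### C. Counting the nodes

Put $p=zu'/u+z/2$. By (4), $p\to k$ at infinity in the closed right half-plane. The argument principle gives

$$\mathcal N=\frac k2-\frac1{2\pi i}\int_{-\infty}^\infty p(iy)\frac{dy}y,$$

where integrals are taken symmetrically at infinity. We replace $p$ by $p_0=\omega+z/2$ in three ranges.

* For $|y|\le T/S$, both functions are $O(\sqrt{S|y|})$. The error is $O(1)$.
* For $T/S\le|y|\le\Lambda^2$, their difference is bounded. The error is $O(\log\Lambda)$.
* For $|y|\ge\Lambda^2$, we have $p_0=E/4+O(\Lambda^2/|y|)$, hence $p=O(\Lambda)$. The Riccati equation reads $p-k=(\dot p+p^2+\nu p-zU_g/4)/z$. After an integration by parts in the term with $\dot p$, the error is $O(1)$.

Therefore

$$\mathcal N=\frac E8-\frac1{2\pi i}\int_{-\infty}^\infty p_0\frac{dy}y+O(\log\Lambda).\tag{19}$$

*Cases (a) and (b).* Let $\omega_0=\frac12\sqrt{z^2-Ez}$. The function $\omega_0+z/2$ extends holomorphically to the left half-plane. It vanishes at $0$ and tends to $E/4$ at infinity. By Cauchy's theorem its integral against $dy/y$ is $-\pi iE/4$.

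We have $|\omega+\omega_0|\ge c\sqrt{\Lambda|y|}$. For $|y|\le C\Lambda$ this follows from the size of $\operatorname{Re}\omega_0$, and for larger $|y|$ both roots are close to $-z/2$. Thus

$$|\omega-\omega_0|=\frac{|zU_g|}{4|\omega+\omega_0|}\le C\sqrt\Lambda\,\min\{|y|^{1/2},|y|^{-1/2}\}.$$

Dominated convergence in (19) gives (9), with

$$\Phi=\frac1{\pi i}\int_{-\infty}^\infty\Big[\sqrt{iy(\hat\beta W(iy)-\hat E)}-\sqrt{-iy\hat E}\,\Big]\frac{dy}y.$$

*Case (c).* Fix a large $Y$. For $|y|\le Y$, the quotient $p_0/\sqrt\Lambda$ is $O(\sqrt{|y|})$ and tends to $\frac12\sqrt{\hat\beta zW(z)}$. This limit is holomorphic in the right half-plane, where $\operatorname{Re}(zW)>0$. Moving the contour to the right semicircle $|z|=Y$ gives

$$\int_{|y|\le Y}p_0\frac{dy}y=\frac{\pi i}2\sqrt G+O(\sqrt\Lambda/Y)+o(\sqrt\Lambda).$$

For $|y|\ge Y$, replace $p_0$ by $p_1=\frac12(\sqrt{f_1}+z)$. Since $\operatorname{Re}\omega\ge c\sqrt\Lambda$ there, the difference is $O(\sqrt\Lambda/|y|)$.

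By part A, $p_1$ extends holomorphically to the left half-plane. It tends to $E/4$ at infinity and equals $\frac12\sqrt G+o(\sqrt\Lambda)$ on $|z|=Y$. Cauchy's theorem in the region $\operatorname{Re}z<0$, $|z|>Y$ gives

$$\int_{|y|\ge Y}p_0\frac{dy}y=\frac{\pi i}2\sqrt G-\frac{\pi i}4E+O(\sqrt\Lambda/Y)+o(\sqrt\Lambda).$$

Insert both integrals in (19). Since $Y$ is arbitrary, $\mathcal N=E/4-\sqrt G/2+o(\sqrt\Lambda)$, which is (10). ∎

## References

[1] G. P. Flessas, Phys. Lett. A 83 (1981), 121; R. R. Whitehead, A. Watt, G. P. Flessas and M. A. Nagarajan, J. Phys. A 15 (1982), 1217.

[2] D. Agboola and Y.-Z. Zhang, arXiv:1111.1050; S. Li, I. Marquette and Y.-Z. Zhang, arXiv:2309.11731.

[3] M. Znojil, Perturbation method with triangular propagators and anharmonicities of intermediate strength, arXiv:quant-ph/9910114.

[4] T. Kato, Perturbation Theory for Linear Operators, Springer, 1966, Ch. VII.

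[5] J. Meixner and F. W. Schäfke, Mathieusche Funktionen und Sphäroidfunktionen, Springer, 1954.

[6] H. Volkmer, J. Differential Equations 128 (1996), 327.

[7] J. Adduci, P. Djakov and B. Mityagin, arXiv:0901.4031.

[8] P. Amore, F. M. Fernández and J. Garcia, arXiv:2403.08767.

[9] J. J. Loeffel, A. Martin, B. Simon and A. S. Wightman, Phys. Lett. B 30 (1969), 656.

[10] V. Grecchi and A. Martinez, arXiv:1201.2797; R. Giachetti and V. Grecchi, arXiv:1506.01637 and arXiv:1607.00190.

[11] C. M. Bender and T. T. Wu, Phys. Rev. 184 (1969), 1231.

[12] P. Briet, J.-M. Combes and P. Duclos, Comm. Partial Differential Equations 12 (1987), 201.

[13] E. L. Ince, Ordinary Differential Equations, Dover, 1956, Chs. X and XXI.

[14] F. W. J. Olver, Asymptotics and Special Functions, Academic Press, 1974.
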